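\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\lp}{\mathrm{lp}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\eps}{\varepsilon}

\title{The exact low-degree threshold for clustering in moderate dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ observations from a mixture of isotropic Gaussians in $\R^d$, $d\ge K$, with means $\pm\mu_1,\ldots,\pm\mu_K$, where the $\mu_k$ are random orthogonal vectors of norm $\Delta$. Carpentier and Verzelen proved that polynomials of degree $D$ cannot cluster these data when $\Delta^2$ is below $K/n^{1/4}\wedge\sqrt K$ by a large power of $D$. We replace this condition by an explicit threshold $\Delta_D^2$, which is equivalent to $(6e)^{1/4}K/(nD)^{1/4}$ when $n\gg DK^2$. Polynomials of degree $D$ fail below $(1-\eps)\Delta_D^2$, for every $n$, every $d\ge K$ and degrees up to $K/\log K$. The threshold is exact. For $d=K$, $n\ge K^2$, degrees from polylogarithmic up to $K^{1/40}$ and at least polylogarithmic separation, a polynomial of degree $D$ has vanishing relative error above $(1+\eps)\Delta_D^2$.
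\end{abstract}

\section{Introduction}

Clustering a Gaussian mixture is a basic example of a task that efficient procedures seem unable to solve at the statistical limit. With many groups, the position of the computational limit is usually known only up to logarithmic factors. In this paper we locate it exactly for low-degree polynomials, as a function of the degree, on the hard instances introduced in~\cite{CV26a}.

\paragraph{Set-up.} The data are $n$ independent Gaussian vectors in $\R^d$ with identity covariance. They fall into groups of comparable sizes, whose number is of order $K$, and the vectors of a group share the same mean. The goal is to recover the groups. The difficulty is measured by the smallest distance $\Delta_*$ between two means.

\subsection{State of the art}

\paragraph{Minimax conditions.} With unlimited computation, partial recovery is possible once $\Delta_*^2$ is large compared to $\log K\vee\sqrt{dK\log(K)/n}$~\cite{RV17,EGV24}.

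\paragraph{High-dimensional regime ($n\le dK$).} Up to logarithmic factors, low-degree polynomials need $\Delta_*^2\ge\sqrt d\wedge\sqrt{dK^2/n}$, and spectral and distance-based methods attain this rate~\cite{EGV24,EGV25}.

\paragraph{Moderate-dimensional regime ($n\ge dK$).} A polylogarithmic separation suffices in polynomial time when $n$ is a large power of $dK$~\cite{LL22}. For smaller samples, Carpentier and Verzelen~\cite{CV26a} found an obstruction that is not spectral. For $d\ge K$ and random means that are pairwise orthogonal or opposite, with norm $\Delta$, their Theorem~1 shows that polynomials of degree $D$ fail if
\begin{equation}\label{eq:CV}
\Delta^2\le (2D)^{-c_0}\Big(\frac{K}{n^{1/4}}\wedge\sqrt K\Big)
\qquad\text{and}\qquad 2D\le K^{1/(4c_0)}.
\end{equation}
Here $c_0$ is a numerical constant, at least $48$ in their proof. For $d=K$, their Theorem~2 gives a procedure, built on a polynomial of degree of order $\log^2K$, that succeeds when $\Delta^2\gtrsim \log^3(n)K/n^{1/4}+\log^{13}n$. The subsequent papers~\cite{CV26b,CV26c} treat other priors, with many more groups than dimensions, up to polylogarithmic or subpolynomial factors.

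\subsection{Open problems and our contribution}

\paragraph{Open problems.} Condition~\eqref{eq:CV} identifies the rate for logarithmic degrees. It loses a power of $K$ when $D$ is a power of $K$, and it is void for most such degrees. How much separation does a larger degree save? For a given degree, is there a sharp transition, and where?

\paragraph{Main contribution.} Put $\phi(t):=\cosh t-1-t^2/2$ and $\rho:=(n\vee DK)/K^2$, and define
\begin{equation}\label{eq:threshold}
\Delta_D^2:=\sqrt{\frac{eK}{D}}\ \max_{t>0}\ t\exp\Big(-\frac{\rho\,\phi(t)}{D}\Big).
\end{equation}
The maximizer $t_D$ solves $\rho t\phi'(t)=D$. Letting $t_D$ tend to $0$ or to $\infty$ gives
\begin{equation}\label{eq:regimes}
\Delta_D^2\sim(6e)^{1/4}\frac{K}{(nD)^{1/4}}\quad\text{if }n\gg DK^2,
\qquad
\Delta_D^2\sim\sqrt{\frac{eK}{D}}\,\log\frac{DK^2}{n\vee DK}\quad\text{if }n\ll DK^2 .
\end{equation}
The choice $t=1\wedge(D/\rho)^{1/4}$ shows that $\Delta_D^2\ge K/(nD)^{1/4}\wedge\sqrt{K/D}$ in all cases.

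Theorem~\ref{thm:LB} replaces~\eqref{eq:CV} by the conditions $\Delta^2\le(1-\eps)\Delta_D^2$ and $D\le K/\log K$. Theorem~\ref{thm:UB} shows that, in moderate dimension and for degrees up to $K^{1/40}$, the error becomes negligible as soon as $\Delta^2\ge(1+\eps)\Delta_D^2$. The transition is thus all-or-nothing, and~\eqref{eq:threshold} is exact in both regimes of~\eqref{eq:regimes} and in the crossover between them.

\subsection{Low-degree polynomial framework}

Given data $Y$ and a real functional $x$ of the hidden variables, let
\[
\MMSE_{\le D}:=\inf_{\deg f\le D}\E[(f(Y)-x)^2],\qquad
\Corr_{\le D}:=\sup_{\deg f\le D}\frac{\E[xf(Y)]}{\sqrt{\E[f(Y)^2]}},
\]
so that $\MMSE_{\le D}=\E[x^2]-\Corr_{\le D}^2$~\cite{SW22}. Degree $D$ is commonly taken as a proxy for running time $e^{D}$, up to logarithmic factors in the exponent~\cite{KWB19}. This is a heuristic, with known exceptions~\cite{BHJK25}. Our theorems are unconditional statements about polynomials.

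The proof in~\cite{CV26a} builds an almost orthonormal family, following~\cite{CGGV25}, and the powers of $D$ in~\eqref{eq:CV} make its Gram matrix diagonally dominant. We start instead from the cumulant bound of Schramm and Wein~\cite{SW22}. Under this prior, that bound turns out to be sharp.

\subsection{Further related literature}

\paragraph{Degree and signal strength.} A smooth trade-off between the two is known for tensor PCA~\cite{KWB19,WEM19}, where lower bounds for estimation that are tight up to constants appear in~\cite{KMW24,FS26}. Exact constants were obtained in~\cite{SoW25,FS26} for several models whose threshold does not move with the degree.

\paragraph{Tools.} We take from~\cite{CV26a} the prior, the observation that vertices of degree two carry no information, and the computation of second moments by pairing half-edges. Our expansion of Haar moments is the Jucys--Murphy expansion of the orthogonal Weingarten function~\cite{ZJ10,Mat11,CM17}. The recursion for ratios of partition functions is the classical one for polymer systems~\cite{GK71}. Summing over a factorially large family of graphs to gain a power of the degree was done for tensor PCA in~\cite{KMW24,Li25}, and expanding templates are used for clustering in~\cite{CV26c}.

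\subsection{Organization of the manuscript}

Section~\ref{sec:main} states the results. Sections~\ref{sec:ovLB} and~\ref{sec:ovUB} give the constructions and the main estimates, and Section~\ref{sec:disc} lists what remains open. The proofs are in Sections~\ref{sec:LB} and~\ref{sec:UB}, with four lemmas deferred to the appendix.

\section{Model and main results}\label{sec:main}

\paragraph{Gaussian mixture model with orthogonal means.} Let $d\ge K$ and $n\ge2$. Let $(u_1,\ldots,u_K)$ be a uniformly random orthonormal family in $\R^d$, and $\mu_k=\Delta u_k$. We observe
\[
Y_i=X_i+Z_i,\qquad X_i=b_i\mu_{k^*(i)},\qquad i=1,\ldots,n,
\]
where the labels $k^*(i)$ are uniform on $[K]$, the signs $b_i$ are uniform, $Z_i\sim\mathcal N(0,I_d)$, and all these variables are independent. The target is $x=\mathbf 1\{k^*(1)=k^*(2)\}$. This is the model of~\cite{CV26a}. The constant estimator gives $\Corr^2_{\le0}=K^{-2}$ and $\MMSE_{\le0}\sim1/K$. We write
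\[
\lambda:=\Delta^4/K .
\]

\paragraph{Low-degree lower bound.}

\begin{theorem}\label{thm:LB}
For each $\eps\in(0,1)$ there is a constant $C$ such that the following holds for all $d\ge K\ge C$, all $n$ and all $1\le D\le K/\log K$. If $\Delta^2\le(1-\eps)\Delta_D^2$, then
\[
\Corr^2_{\le D}\le\frac1{K^2}\Big(e^{C\lambda}+\frac CD\Big).
\]
\end{theorem}

The hypothesis gives $\lambda\le et_D^2/D$. Since $t_D\phi'(t_D)\le K$ and $\phi\le\phi'$, we have for large $K$
\begin{equation}\label{eq:tD}
t_D\le\log K,\qquad \phi(t_D)\le 2K/\log K .
\end{equation}
Hence $\Corr^2_{\le D}=K^{-2+o(1)}$ and $\MMSE_{\le D}\sim\MMSE_{\le0}$ whenever $D\gg\log K$. If $n\ge K^2$ and $D\to\infty$, then $t_D\le\log D$ and $\Corr^2_{\le D}\sim K^{-2}$.

In terms of the degree, the theorem says that clustering requires
\[
D\gtrsim \frac{K^4}{n\Delta^8}\wedge\frac K{\Delta^4}\wedge\frac K{\log K}.
\]
For instance, with $n=K^3$ and a polylogarithmic separation, all degrees up to $K^{1-o(1)}$ fail. Condition~\eqref{eq:CV} stops at $K^{1/(4c_0)}$.

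\paragraph{Matching upper bound.}

\begin{theorem}\label{thm:UB}
Fix $\eps\in(0,1)$ and let $K\to\infty$, with $d=K$, $n\ge K^2$ and $D\le K^{1/40}$. Assume that
\[
\text{(i) }\ \Delta^2\ge K^{\eps}\text{ and }D\ge\log^{1+\eps}K,
\qquad\text{or}\qquad
\text{(ii) }\ \Delta^2\ge\log^3K\text{ and }D\ge\log^6K .
\]
If $\Delta^2\ge(1+\eps)\Delta_D^2$, then $\MMSE_{\le D}=o(1/K)$. This is achieved by the polynomial~\eqref{eq:f}, which can be evaluated in $n^{O(D)}$ operations.
\end{theorem}

Some lower bound on $\Delta$ is needed here, as clustering is statistically impossible when $\Delta^2\ll\log K$. When $n\gg DK^2$ and both theorems apply, the least degree that allows clustering is
\[
(6e+o(1))\,\frac{K^4}{n\Delta^8}.
\]

\paragraph{Notation.} We write $[z^k]F(z)$ for a coefficient of a series, and $0^0=1$. Constants in $O(\cdot)$ are numerical, and $C_\eta$ depends on $\eta$ only and may change from line to line. We often use
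\begin{equation}\label{eq:phi}
\phi(yt)\le y^4\phi(t)\ \ (0\le y\le1),\qquad 4\phi(t)\le t\phi'(t),\qquad 1\le\frac{(2L-1)!!}{(2L/e)^L}\le\sqrt2 .
\end{equation}

\section{Proof overview for the lower bound}\label{sec:ovLB}

We may assume $d=K$. Indeed, write $(u_1,\ldots,u_K)=WU$ with $W$ a uniform $d\times K$ frame and $U$ an independent Haar matrix in $O(K)$. Given $W$ and the noise orthogonal to its range, a polynomial in $Y$ is a polynomial of no larger degree in $YW$, which follows the model with $d=K$. Throughout the proof $D\le K/\log K$, and formal series are taken modulo terms of degree larger than $D$.

\subsection{Multigraph formalism}

A \emph{word} $g\in[n]^{2L}$ is viewed as a multigraph with $L$ edges $\{g_{2a-1},g_{2a}\}$, $a\in[L]$. Its vertex set $V(g)$ is the set of its letters. It has $\cc(g)$ connected components and $\lp(g)$ loops, and it is \emph{even} if all its degrees are even. An even multigraph has no bridge.

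For $\theta=(\theta_1,\ldots,\theta_n)\in(\R^K)^n$, set $w_{ij}=\Delta^2\langle\theta_i,\theta_j\rangle/K$. Every $O(K)$-invariant series in $\theta$ is a series in these inner products, and we write it as
\[
F=\sum_{L\ge0}\frac1{2^LL!}\sum_{g\in[n]^{2L}}F(g)\prod_{a=1}^Lw_{g_{2a-1}g_{2a}},
\]
where $F(g)$ depends only on the multigraph. These coefficients are unique for $L\le K$, see~\eqref{eq:deriv}. The coefficients of a product are sums over colorings of the edges:
\begin{equation}\label{eq:prod}
(F_0\cdots F_r)(g)=\sum_{\chi:[L]\to\{0,\ldots,r\}}\ \prod_{j=0}^rF_j(g^j),
\end{equation}
where $g^j$ is the subword of the edges of color $j$. For $\Lambda\ge1$, let
\[
\|F\|_{L,\Lambda}^2:=\frac1{2^LL!}\sum_{g\in[n]^{2L}}\Lambda^{\lp(g)}F(g)^2,\qquad\|F\|_L:=\|F\|_{L,1}.
\]

\begin{lemma}\label{lem:SW}
Let $\Phi:=\E[xe^{\langle\theta,X\rangle}]/\E[e^{\langle\theta,X\rangle}]$. Then
$\Corr^2_{\le D}\le\sum_{2L\le D}\lambda^L(1+D/K)^L\|\Phi\|_L^2$.
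\end{lemma}

Heuristically, $K\Phi(g)\approx K^{-v}$ when $g$ is connected and has $v$ vertices besides $1$ and $2$, all of even degree at least four. Then $K^2\|\Phi\|_L^2$ is roughly $(2L-1)!!\,[z^{2L}]e^{\rho\phi(z)}$, and $\Delta_D$ is the value at which the term $2L=D$ stops being exponentially small. The task is to justify this up to a factor $e^{o(L)}$, for $L$ almost as large as $K$.

\subsection{Expansion over connected multigraphs}

A \emph{swap of level} $a\in[L]$ exchanges the letter at position $2a-1$ with the letter at some position $h\le2a-2$. It \emph{touches} the two edges containing these positions. A \emph{walk} $\omega$ is a finite sequence of swaps with nondecreasing levels. It has length $|\omega|$ and turns $g$ into $\omega g$. Each level has fewer than $2L$ swaps, so for $2L/K\le\eta<1$ and $k\ge0$,
\begin{equation}\label{eq:tail}
\sum_{|\omega|\ge k}K^{-|\omega|}\le\Big(\frac{2L}{\eta K}\Big)^k\sum_\omega\Big(\frac\eta{2L}\Big)^{|\omega|}\le\Big(\frac{2L}{\eta K}\Big)^k(1-\eta)^{-L}.
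\end{equation}
Declare two edges related if they share a vertex in $g$ or are touched by a common swap of $\omega$. The \emph{classes} of $(g,\omega)$ are those of the equivalence relation so generated. Distinct classes use disjoint sets of vertices, before and after the walk, so each class is a union of components of $\omega g$. We say that $\omega$ \emph{connects} $g$ if there is one class.

For a nonempty $B\subset[n]$, define a series $\zeta_B$ by
\[
\zeta_B(g):=K^{-|B|}\sum_{\omega}(-K)^{-|\omega|}K^{\cc(\omega g)}
\]
if $g$ is even with $V(g)=B$, and by $0$ otherwise. The sum is over the walks that connect $g$ and touch all its loops. Let $\bar g$ be $g$ with the letter $2$ replaced by $1$. For $B\supset\{1,2\}$, define
\[
\zeta^*_B(g):=K^{1-|B|}\sum_{\omega}(-K)^{-|\omega|}K^{\cc(\omega\bar g)}
\]
if $g$ is even with $V(\bar g)=B\setminus\{2\}$, and $0$ otherwise. Here the walks connect $\bar g$ and touch all loops of $g$. We also give $\zeta^*_{\{1,2\}}$ the constant term $1$. Finally, let $\mathcal Z_V$ be the sum of $\prod_j\zeta_{B_j}$ over all collections, possibly empty, of disjoint nonempty subsets $B_j$ of $V$.

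\begin{lemma}\label{lem:polymer}
We have $K\Phi=\sum_{B\supset\{1,2\}}\zeta_B^*\,\mathcal Z_{[n]\setminus B}/\mathcal Z_{[n]}$. If $\zeta_B(g)\ne0$, all vertices of $g$ have degree at least $4$. If $\zeta_B^*(g)\ne0$, the same is true of $\bar g$.
\end{lemma}

\subsection{The two main estimates}

The first estimate says that the orthogonality of the means costs only a factor $e^{o(L)}$, even when loops are given a large weight.

\begin{proposition}\label{prop:zeta}
Let $\eta\in(0,1/4)$ and $\Lambda\ge1$. If $K\ge K_0(\eta,\Lambda)$ and $2L\le D$, then
\begin{align*}
\|\zeta_B\|^2_{L,\Lambda}&\le C_\eta e^{O(\eta L)}(2L/e)^LK^{-2(|B|-1)}\,[z^{2L}]\phi(z)^{|B|},\\
\|\zeta^*_B\|^2_{L}&\le C_\eta e^{O(\eta L)}(2L/e)^LK^{-2(|B|-2)}\,[z^{2L}]\cosh^2(z)\phi(z)^{|B|-2},
\end{align*}
where $C_\eta$ does not depend on $\Lambda$. Moreover $\|\zeta_{\{i\}}\|_L^2\le(8e/K)^L$.
\end{proposition}

The second says that the division by $\mathcal Z_{[n]}$ is just as cheap.

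\begin{proposition}\label{prop:Phi}
Let $\eta\in(0,1/4)$. If $K\ge K_0(\eta)$, $2\le 2L\le D$ and $0<t\le t_D$, then
\[
K^2\|\Phi\|_L^2\le C_\eta\, e^{C_\eta t+O(\eta L)}\Big(\frac{2L}{et^2}\Big)^Le^{\rho\phi(t)} .
\]
\end{proposition}

\section{Proof overview for the upper bound}\label{sec:ovUB}

We work under the assumptions of Theorem~\ref{thm:UB}, with $K$ large, so that $\rho=n/K^2\ge1$. Let $T_m:=\sum_ku_k^{\otimes m}$, with $T_0=K$. We estimate $T_R$ from $Y_3,\ldots,Y_n$ and test it against $Y_1$ and $Y_2$. Here $R=2M$, with $M=2\lceil1/\eps\rceil$ in case (i) and $M=2\lceil\log K\rceil$ in case (ii). In both cases, for some $\eps'>0$ depending on $\eps$,
\begin{equation}\label{eq:M}
M^2=o(\Delta^2),\qquad M!\,\Delta^{-2M}=o(1/K),\qquad R^5+R\log K\le D^{1-\eps'}.
\end{equation}

\subsection{Construction of the templates}

We average over almost all multigraphs with the degree profile suggested by~\eqref{eq:threshold}. Let $t$ solve $\rho t\phi'(t)=D-R$, and set
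\[
\bar v:=\rho\phi(t),\qquad v_m:=\lfloor\rho t^m/m!\rfloor\quad(m=4,6,8,\ldots),\qquad v:=\sum_mv_m,\qquad N:=\sum_mmv_m .
\]
We have $t\le\log D$, $\rho t^4\le6D$ and $\bar v\le D/4$. For $m\ge m_*:=10\log D$, it follows that $\rho t^m/m!\le6D(e/10)^m$. Therefore
\begin{equation}\label{eq:profile}
v_m=0\ \text{ for }m\ge m_*,\qquad 0\le\bar v-v=O(\log D),\qquad 0\le D-R-N=O(\log^2D).
\end{equation}

A random \emph{template} $G$ is drawn in two steps. First choose uniformly disjoint subsets of $\{3,\ldots,n\}$ of sizes $v_m$, and give $m$ labeled half-edges to each vertex of the $m$-th subset. Then add $R$ labeled half-edges attached to no vertex, the \emph{legs}, and join the $N+R$ half-edges by a uniform perfect matching. The \emph{volume} of a set of vertices is the sum of its degrees. Let
\[
D_0:=D/\log^{14}D,\qquad D_1:=D/\log^{12}D,\qquad D_2:=D/\log^{11}D .
\]
Call $G$ \emph{good} if it satisfies the following conditions.
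\begin{itemize}
\item[(G1)] For each set $A$ of at most $D_2$ vertices, at most $5|A|/4$ edges have both ends in $A$ or among the legs. In particular, no edge joins two legs.
\item[(G2)] Each set of vertices with volume in $[D_1,N-D_1]$ is joined to the other vertices by more than $D_0$ edges.
\item[(G3)] There are at most $\log^2D$ loops.
\end{itemize}

\begin{lemma}\label{lem:good}
The template is good with probability $1-o(1)$, and good templates are connected.
\end{lemma}

\subsection{The estimator and its second moment}

Let $h_m(y):=\E(y+\sqrt{-1}\,Z)^{\otimes m}$, with $Z\sim\mathcal N(0,I_K)$, be the Hermite tensor. Place the tensor $K\Delta^{-m}h_m(Y_i)$ at each vertex $i$ of degree $m$, with one index per half-edge, and contract along the edges of $G$. The result is a tensor $H_G$ of order $R$, indexed by the legs. Let $\widehat T$ be the average of $H_G$ over all good templates, and define
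\begin{equation}\label{eq:f}
f(Y):=\Delta^{-2M}\big\langle\widehat T,\ h_M(Y_1)\otimes h_M(Y_2)\big\rangle .
\end{equation}
Its degree is at most $N+R\le D$. There are $n^{O(D)}$ templates, and each is checked and contracted in $n^{O(D)}$ operations.

Write $U=(u_1,\ldots,u_K)$. For even $m$ we have $\E[K\Delta^{-m}h_m(Y_i)\mid U]=T_m$. A connected contraction of the tensors $T_m$ forces all their summation indices $k$ to agree. Thus $\E[\widehat T\mid U]=T_R$, whose squared Frobenius norm is $K$.

\begin{proposition}\label{prop:T}
$\E\|\widehat T\|_F^2\le(1+o(1))K$.
\end{proposition}

\section{Discussions}\label{sec:disc}

\paragraph{Range of the upper bound.} Theorem~\ref{thm:LB} also holds for $K^{1/40}<D\le K/\log K$ and for $n<K^2$, but we do not prove that it is tight there. The exponent $1/40$ has not been optimized.

\paragraph{Larger dimension and general means.} When $d$ is much larger than $K$, the spectral lower bound of~\cite{EGV25} can exceed $\Delta_D^2$, so exactness is claimed for $d=K$ only. Our estimator uses the orthogonality of the means, and we do not address Conjecture~1 of~\cite{CV26a} on algorithms for arbitrary means.

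\paragraph{Meaning of the constant.} The constants in~\eqref{eq:regimes} concern the degree. They are not claims about running time, which the degree reflects at best up to logarithmic factors.

\section{Proof of the low-degree lower bound}\label{sec:LB}

\subsection{Proof of Theorem~\ref{thm:LB}}

Let $a_L:=K^2\lambda^L(1+D/K)^L\|\Phi\|_L^2$. By Lemma~\ref{lem:polymer}, $a_0=1$ and $a_1=0$. For $L\ge2$, apply Proposition~\ref{prop:Phi} with
\[
t=\min\big\{t_D(2L/D)^{1/4},\ \eta L/C_\eta\big\}.
\]
By~\eqref{eq:phi}, $\rho\phi(t)\le(2L/D)\rho\phi(t_D)\le L/2$. If the minimum is the first term, then~\eqref{eq:threshold} gives
\[
a_L\le C_\eta e^{O(\eta L)}\Big(\frac{\Delta^2}{\Delta_D^2}\Big)^{2L}\Big(\frac{2L}D\Big)^{L/2}\le C_\eta(1-\eps)^L\,\frac{2L}D ,
\]
once $\eta$ is a small enough multiple of $\eps$. These terms add up to at most $C/D$. If the minimum is the second term, then $a_L\le(C\lambda/L)^L\le(C\lambda)^L/L!$, and these terms add up to at most $e^{C\lambda}-1$. Lemma~\ref{lem:SW} completes the proof. \qed

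\subsection{Proof of Proposition~\ref{prop:zeta}}

Fix even degrees $m_i\ge4$ with sum $2L$, and let $g$ be uniform among the $(2L)!/\prod m_i!$ words with these degrees. Let $\tau(\omega)$ be the number of loops of $g$ touched by $\omega$, and
\[
Q(g):=\sum_{\omega\text{ connects }g}K^{\cc(\omega g)-1-|\omega|}\Lambda^{\tau(\omega)/2}.
\]
We shall prove that
\begin{equation}\label{eq:Q}
\E[Q(g)^2]\le C_\eta e^{O(\eta L)} .
\end{equation}
This implies the first two bounds. Indeed, $\Lambda^{\lp(g)/2}|\zeta_B(g)|\le K^{1-|B|}Q(g)$, so the words with degrees $(m_i)$ contribute at most $K^{2-2|B|}\E[Q^2](2L-1)!!/\prod m_i!$ to $\|\zeta_B\|_{L,\Lambda}^2$. We sum over the degrees allowed by Lemma~\ref{lem:polymer}. Likewise $|\zeta_B^*(g)|\le K^{2-|B|}Q(\bar g)$ for nonempty $g$, and $\bar g$ is uniform when $g$ is. For the last bound, all $L$ edges are loops, so the walks have length at least $L/2$. By~\eqref{eq:tail} with $\eta=1/2$, $\zeta_{\{i\}}(g)^2\le(16L/K)^L$, and $2^LL!\ge(2L/e)^L$.

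\paragraph{Step 1: a potential along the walk.} Let $\delta:=\eta/(4+4\log L)$. For a fixed $g$, define
\[
\Psi(\omega):=\prod_{A\text{ component of }\omega g}\frac{\delta K}{|A|}\ \prod_{\mathcal A\text{ class of }(g,\omega)}\frac{|\mathcal A|}{\delta K},
\]
where $|\cdot|$ counts edges. It equals $1$ for the empty walk. We examine how one more swap changes it. As there are no bridges, a swap between two components merges them, and a swap inside a component splits it into at most two.
\begin{itemize}
\item If the swap merges components from different classes, the classes merge too. Since $yy'/(y+y')$ is increasing in $y$ and $y'$, $\Psi$ does not increase.
\item If it merges two components of one class, $\Psi$ is multiplied by at most $L/(\delta K)$.
\item If it acts inside a component without splitting it, $\Psi$ is unchanged.
\item If it splits a component of size $y$ into sizes $y_1$ and $y-y_1$, then $\Psi$ is multiplied by $\delta K\big(\frac1{y_1}+\frac1{y-y_1}\big)$.
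\end{itemize}
Fix the level $a$, and let $\{i,i'\}$ be the current edge number $a$. A splitting swap must touch a second edge that, once edge $a$ is deleted, is a bridge separating $i$ from $i'$. For each such bridge, only one of its two positions gives a split. The sides of these bridges that contain $i$ are strictly nested. Hence each size $y_1$ of that side occurs for at most one swap, and the factors of all splitting swaps of level $a$ add up to at most $2\delta K(1+\log L)=\eta K/2$.

A swap that touches a current loop does not split. So $\tau(\omega)$ is at most twice the number of non-splitting swaps. Give each swap the weight $K^{-1}$ times its factor, times $\Lambda^2$ if it does not split. From any state, the total weight of the swaps of one level is at most
\[
\frac\eta2+\Lambda^2\,\frac{2L}K\Big(1+\frac L{\delta K}\Big)\le\eta,
\]
because $2L\le K/\log K$ and $K\ge K_0(\eta,\Lambda)$. Summing level by level, we obtain for every $g$
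\begin{equation}\label{eq:pot}
\sum_\omega K^{-|\omega|}\Psi(\omega)\Lambda^{\tau(\omega)}\le(1-\eta)^{-L}.
\end{equation}

\paragraph{Step 2: averaging over $g$.} If $\omega$ connects $g$, then $\Psi(\omega)\ge(\delta K)^{\cc(\omega g)-1}/\prod_A|A|$. Also $|\omega|\ge\cc(\omega g)-1$, since the number of components minus the number of classes starts at $0$ and grows by at most one per swap. By Cauchy--Schwarz and~\eqref{eq:pot},
\[
Q(g)^2\le(1-\eta)^{-L}\sum_\omega K^{-|\omega|}\,\mathbf 1\{|\omega|\ge\cc(\omega g)-1\}\Big(\frac K\delta\Big)^{\cc(\omega g)-1}\prod_{A\text{ component of }\omega g}|A| .
\]
For each fixed $\omega$, the word $\omega g$ has the same law as $g$. We take expectations, replace $\omega g$ by $g$, and then sum over $\omega$ by~\eqref{eq:tail}. With $|A|\le e^{\eta|A|}/\eta$, this yields
\[
\E[Q(g)^2]\le(1-\eta)^{-2L}e^{\eta L}\,\E[\beta^{\cc(g)}],\qquad\beta:=\frac{2L}{\eta^2\delta}.
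\]
As $\beta\le C_\eta L(1+\log L)$, the next lemma gives~\eqref{eq:Q}. \qed

\begin{lemma}\label{lem:cc}
For $g$ as above and $\beta\ge1$, we have $\E[\beta^{\cc(g)}]\le e^{\pi\sqrt\beta}$.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:Phi}}

We use a parameter $\gamma\in(0,1/256]$, chosen at the end as a function of $\eta$. Until then, the constants $C_\eta$ do not depend on $\gamma$.

\paragraph{Step 1: expansion of the ratio.} For $i\in V$, we have $\mathcal Z_V=\mathcal Z_{V\setminus i}+\sum_{i\in B\subset V}\zeta_B\mathcal Z_{V\setminus B}$, that is,
\[
\frac{\mathcal Z_{V\setminus i}}{\mathcal Z_V}=1-\sum_{i\in B\subset V}\zeta_B\frac{\mathcal Z_{V\setminus B}}{\mathcal Z_V}.
\]
The last ratio is a telescoping product of ratios of the first kind, one for each element of $B$. Let $|F|$ be the series with coefficients $|F(g)|$, and define series $\mathcal R_i$ by $\mathcal R_i=1+\sum_{B\ni i}|\zeta_B|\prod_{i'\in B}\mathcal R_{i'}$. By induction on the degree, $|\mathcal Z_{V\setminus i}/\mathcal Z_V|\le\mathcal R_i$ coefficientwise. Lemma~\ref{lem:polymer} then gives
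\[
|K\Phi|\le\sum_{B_0\supset\{1,2\}}|\zeta^*_{B_0}|\prod_{i\in B_0}\mathcal R_i .
\]

We expand the factors $\mathcal R_i$ using a queue, which initially lists $B_0$ in increasing order. Each entry $i$ in turn either contributes $1$, or creates the next set $B_j\ni i$, whose elements are appended in increasing order. In the latter case we call $i$ the \emph{anchor} of $B_j$. This produces the products $|\zeta^*_{B_0}||\zeta_{B_1}|\cdots|\zeta_{B_r}|$. We split each factor according to its number of edges $L_j$, with $\sum_jL_j=L$.

The \emph{slots} of $B_j$ are its elements other than the anchor, and those of $B_0$ are its elements other than $1$ and $2$. Let $s_j$ be their number. The \emph{shape} $\mathcal T$ of a term consists of $r$, the numbers $s_j$ and $L_j$, and the $r$ positions in the queue that create a set. The shape and the sets of slots determine $B_0,\ldots,B_r$.

By Lemma~\ref{lem:polymer}, nonzero terms have $L_j\ge2|B_j|$ for $j\ge1$ and $L_0\ge2s_0$, so the queue has length at most $L+2$. Using $\binom mk\le e^{\eta m}\eta^{-k}$, the number of shapes with a given $r$ is at most
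\begin{equation}\label{eq:shapes}
\binom Lr\binom{L+2}{r+1}\binom{L+2}r\le C_\eta^{r+1}e^{3\eta L}.
\end{equation}

Let $F_{\mathcal T}$ be the sum of the terms of shape $\mathcal T$. Write $\zeta_0=\zeta^*_{B_0}$ and $\zeta_j=\zeta_{B_j}$. By~\eqref{eq:prod}, $F_{\mathcal T}(g)=\sum_\chi\prod_j|\zeta_j(g^j)|$. The sum is over the colorings $\chi$ that fit the shape and give a nonzero product; each of them determines the sets $B_j$. If $q(\chi)>0$ and $\sum_\chi q(\chi)\le1$, then
\begin{equation}\label{eq:CS}
F_{\mathcal T}(g)^2\le\sum_\chi\frac1{q(\chi)}\prod_j\zeta_j(g^j)^2 .
\end{equation}

\paragraph{Step 2: guessing the coloring.} We take for $q(\chi)$ the probability that a random procedure, which knows $g$ and $\mathcal T$, finds $\chi$. Set $p_j:=L_j/L$, $S:=V(g)\setminus\{1,2\}$ and $v:=|S|$.

Given $\chi$, let $J_i$ be the set of $j$ such that $i$ is a slot of $B_j$, and $k_i:=|J_i|$. We have $k_i\ge1$ for $i\in S$. The slot $i$ of $B_j$ is \emph{new} if $i\in S$ and $j=\min J_i$, and \emph{old} otherwise. There are $v$ new slots and $\ell:=\sum_js_j-v$ old ones.

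The procedure first guesses $\mathbf J=(J_i)$. Each $i\in S$ picks $k\ge1$ with probability $(1-\eta)\eta^{k-1}$, and each $i\in\{1,2\}$ picks $k\ge0$ with probability $(1-\eta)\eta^k$. The vertex then draws $k$ independent colors with law $p=(p_j)$. The probability of obtaining the sets $J_i$, without repetitions, is
\begin{equation}\label{eq:PJ}
\mathsf P(\mathbf J)=(1-\eta)^{v+2}\eta^\ell\prod_ik_i!\prod_jp_j^{s_j}.
\end{equation}
The sets $B_j$ are now known. Call a vertex \emph{private} if it lies in only one of them. An edge with a private end receives the color of that end. Every other edge $\{i,i'\}$ independently receives a color drawn from $p$ with probability $1-\eta$. With probability $\eta/4$ each, it receives instead $\min J_i$, $\min J_{i'}$, a uniform element of $J_i$, or a uniform element of $J_{i'}$. If the required set is empty, the procedure fails.

We bound from below the probability that all colors are right. Each $g^j$ is even, so it has an orientation in which in-degrees equal out-degrees. A slot has degree at least $4$ in $g^j$, so we can \emph{reserve} two outgoing edges for each slot, all distinct. An edge reserved for a slot $i$ is right with probability $1$ if $i$ is private, and at least $\eta/(4k_i)$ otherwise. A non-private vertex with a new slot is also an old slot or an anchor. Hence there are at most $2\ell+r$ slots at non-private vertices. Since $k^k\le e^kk!$, all reserved edges are right with probability at least $C_\eta^{-\ell-r}\prod_i(k_i!)^{-2}$.

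Each of the $L_j-2s_j$ other edges of $g^j$ is right with probability at least $(1-\eta)p_j$. Call an index $j\ge1$ \emph{light} if $s_j\ge1$, $p_j\le\eta\gamma/4$, and all slots of $B_j$ are new. For such $j$, an edge of $g^j$ that is not a loop has an end $i$ with $\min J_i=j$. It is therefore right with probability at least $\eta/4\ge p_j/\gamma$. Altogether,
\[
q(\chi)\ge\mathsf P(\mathbf J)\,C_\eta^{-\ell-r}(1-\eta)^L\prod_i(k_i!)^{-2}\prod_jp_j^{L_j-2s_j}\prod_{j\text{ light}}\gamma^{\lp(g^j)-(L_j-2s_j)} .
\]
We express $\prod_i(k_i!)^2\prod_jp_j^{2s_j}$ through $\mathsf P(\mathbf J)^2$ by~\eqref{eq:PJ}. As $2v\le L$, this gives
\[
\frac1{q(\chi)}\le\mathsf P(\mathbf J)\,C_\eta^{\ell+r+1}e^{O(\eta L)}\prod_jp_j^{-L_j}\prod_{j\text{ light}}\gamma^{L_j-2s_j-\lp(g^j)} .
\]
Insert this in~\eqref{eq:CS} and sum over $g$. A tuple $(g^0,\ldots,g^r)$ comes from $L!/\prod L_j!$ pairs $(g,\chi)$, so
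\begin{equation}\label{eq:FT}
\|F_{\mathcal T}\|_L^2\le e^{O(\eta L)}\sum_{S,\mathbf J}\mathsf P(\mathbf J)\,C_\eta^{\ell+r+1}\prod_jp_j^{-L_j}\prod_{j\text{ not light}}\|\zeta_j\|^2_{L_j}\prod_{j\text{ light}}\gamma^{L_j-2s_j}\|\zeta_j\|^2_{L_j,1/\gamma}.
\end{equation}

\paragraph{Step 3: summation.} Apply Proposition~\ref{prop:zeta} with $\Lambda=1/\gamma$. We claim that the factor of index $j$ in the last two products of~\eqref{eq:FT} is at most
\[
C_\eta e^{O(\eta L_j)}\Big(\frac{2L_j}{et^2}\Big)^{L_j}\Big(\frac{\phi(t)}{K^2}\Big)^{s_j}y_j ,
\qquad
y_j=\begin{cases}e^{2t}&\text{if }j=0,\\ \gamma&\text{if $j$ is light, or $j\ge1$ and $s_j=0$,}\\ \phi(t)&\text{otherwise.}\end{cases}
\]
In the first and last cases, bound the coefficient of $z^{2L_j}$ by evaluating the series at $z=t$. If $j\ge1$ and $s_j=0$, use the bound $(8e/K)^{L_j}$ and $t\le\log K$. If $j$ is light, evaluate at $z=\sqrt\gamma\,t$. We have $\phi(\sqrt\gamma t)\le\gamma^2\phi(t)$. We also have $\phi(\sqrt\gamma t)^2\le(4\gamma)^4\phi(t)$, because $\phi(z)^2$ is an even series starting at $z^8$ whose $k$-th coefficient is at most $2^k/k!$. Hence
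\[
\gamma^{L_j-2s_j}[z^{2L_j}]\phi(z)^{s_j+1}\le t^{-2L_j}\gamma^{-2s_j}\phi(\sqrt\gamma t)^{s_j+1}\le256\gamma^2\,t^{-2L_j}\phi(t)^{s_j},
\]
which proves the claim.

An index in the last case has an old slot or satisfies $p_j>\eta\gamma/4$, so there are at most $\ell+4/(\eta\gamma)$ of them. With $\bar\phi:=1\vee\phi(t)\le e^t$, we get $\prod_jy_j\le\gamma^r(\bar\phi/\gamma)^\ell(e^t/\gamma)^{2+4/(\eta\gamma)}$. The factors with exponent $\ell$ combine into at most $(C_\eta\bar\phi^2/(\gamma K^2))^\ell$, which is at most $1$ by~\eqref{eq:tD}. Moreover,
\[
\prod_j(L_j/p_j)^{L_j}=L^L,\qquad\sum_{\mathbf J}\mathsf P(\mathbf J)\le1\ \text{ for each }S,\qquad\sum_S\Big(\frac{\phi(t)}{K^2}\Big)^{|S|}\le e^{\rho\phi(t)} .
\]
Therefore
\[
\|F_{\mathcal T}\|_L^2\le C_\eta(C_\eta\gamma)^r\,(e^t/\gamma)^{2+4/(\eta\gamma)}\,e^{O(\eta L)}\Big(\frac{2L}{et^2}\Big)^Le^{\rho\phi(t)} .
\]
Finally, $K\|\Phi\|_L\le\sum_{\mathcal T}\|F_{\mathcal T}\|_L$. By~\eqref{eq:shapes}, the sum over $r$ is bounded by a convergent geometric series if $\gamma$ is small enough in terms of $\eta$. \qed

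\section{Proof of the upper bound}\label{sec:UB}

We use the standard product formula for Hermite tensors: $\E[h_m(Y_i)\otimes h_{m'}(Y_i)\mid X_i]$ is the sum, over all partial matchings between the $m$ and the $m'$ indices, of the tensor with $I_K$ on each matched pair and $X_i$ on every other index. It follows by expanding
\[
\E\big[e^{\langle a+b,Y_i\rangle-\|a\|^2/2-\|b\|^2/2}\mid X_i\big]=e^{\langle a+b,X_i\rangle+\langle a,b\rangle}.
\]

\subsection{Proof of Theorem~\ref{thm:UB}}

Given $U$, the variables $\widehat T$, $(X_1,Y_1)$ and $(X_2,Y_2)$ are independent. As $M$ is even, $\E[f\mid U,X_1,X_2]=x$, and so $\E(f-x)^2=\E f^2-1/K$. For a symmetric tensor $A$ of order $M$, the product formula gives
\begin{align*}
\Delta^{-2M}\E[\langle A,h_M(Y_1)\rangle^2\mid U]&=\sum_{p=0}^M\binom Mp^2\frac{p!}{\Delta^{2p}}\cdot\frac1K\sum_k\big\|A(u_k^{\otimes(M-p)})\big\|_F^2\\
&\le\Big(\frac{e^{M^2/\Delta^2}}K+\frac{M!}{\Delta^{2M}}\Big)\|A\|_F^2 .
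\end{align*}
Here $A(\cdot)$ is a partial contraction, and we used Bessel's inequality for $p<M$. By~\eqref{eq:M}, the conditional second moment matrix of $\Delta^{-M}h_M(Y_1)$ has operator norm at most $(1+o(1))/K$. The same holds for $Y_2$. Thus $\E f^2\le(1+o(1))K^{-2}\,\E\|\widehat T\|_F^2$, which is at most $(1+o(1))/K$ by Proposition~\ref{prop:T}. \qed

\subsection{Proof of Proposition~\ref{prop:T}}

\paragraph{Step 1: expression of the second moment.} Let $G$ and $G'$ be good templates with $j$ \emph{shared} vertices. A \emph{pairing} $\mathbf P$ consists, at each shared vertex, of a partial matching between its half-edges in $G$ and those in $G'$. Let $p$ be the total number of pairs.

Build a figure $\Gamma$ as follows. Glue $G$ and $G'$ at the shared vertices, and join legs with the same label. For each pair of $\mathbf P$, detach the two half-edges from their vertex and join them to each other; call this a \emph{junction}. Let $\kappa$ be the number of components of $\Gamma$, including isolated vertices and closed curves without vertices.

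By the product formula, given $U$, a shared vertex with $p_i$ pairs contributes $K\Delta^{-2p_i}$ times a tensor $T_m$ on its $m$ unpaired half-edges. An unshared vertex contributes a tensor $T_m$. Each component of $\Gamma$ contracts to $K$. Hence
\begin{equation}\label{eq:second}
\E\langle H_G,H_{G'}\rangle=\sum_{\mathbf P}\Delta^{-2p}K^{j+\kappa}=K\sum_{\mathbf P}\lambda^{-p/2}K^{2j+\mathcal E},\qquad\mathcal E:=\kappa-1-j-\frac p2 .
\end{equation}
We must average this over good $G$ and $G'$. For $j=0$ it equals $K$. All terms are nonnegative. By Lemma~\ref{lem:good}, it is enough to draw $G$ and $G'$ independently from the unconditioned law, and to show that the sum $\sum_{\mathbf P}\lambda^{-p/2}K^{2j+\mathcal E}$, restricted to good templates with $j\ge1$, has mean $o(1)$.

The \emph{pieces} of $G$ are its components after the paired half-edges have been detached, and likewise for $G'$. Detached half-edges and legs are called \emph{free ends}. Each piece lies in one component of $\Gamma$. Finally, let
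\[
\Xi(z,y,y'):=\sum\frac{z^ay^by'^{b'}}{a!\,b!\,b'!},
\]
where $a+b$ and $a+b'$ range over even integers at least $4$. A shared vertex with degrees $m=a+b$ and $m'=a+b'$ admits $m!\,m'!/(a!\,b!\,b'!)$ matchings with $a$ pairs. We have
\begin{equation}\label{eq:Xi}
\rho\,\Xi(t,t,t)\le\rho(3t)^4e^{3t}/24\le21D^4\le21K^{1/10}.
\end{equation}

\paragraph{Step 2: small overlaps, $p\le D_0$.} We first prove that
\begin{equation}\label{eq:near}
\mathcal E\le-(j+p)/8 .
\end{equation}
As $G'$ is connected and has legs, each of its pieces contains a shared vertex or a free end. So each component of $\Gamma$ contains a piece of $G$, and $\kappa$ is at most the number of pieces of $G$. By (G2), every union of pieces of $G$ has volume less than $D_1$ or more than $N-D_1$. There is therefore a \emph{giant} piece, of volume more than $N-D_1$.

Let $A$ be the set of vertices of $G$ outside the giant piece. Let $B$ be the set of shared vertices inside it, and $B_1\subset B$ those with a paired half-edge. Among the other pieces, let $n_0$ count those without vertices, which are single edges, and $n_1$ those that have vertices but no shared vertex. At most $j-|B|$ non-giant pieces remain, so $\mathcal E\le n_0+n_1-|B|-p/2$.

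Let $n_2\ge n_1$ be the number of edges in the non-giant pieces that have vertices. Applying (G1) to $A\cup B_1$ gives
\[
n_0+n_2\le\tfrac54(|A|+|B_1|).
\]
Each of the $n_1$ pieces has at least two free ends, by connectivity and parity. So the vertices of $A$ carry at most $2n_2-2n_1$ unpaired half-edges, and $p\ge4|A|-2(n_2-n_1)+|B_1|$. Consequently,
\[
\mathcal E+\frac p8\le n_0+n_1-|B|-\frac{3p}8\le n_0+n_2-\frac32|A|-\frac38|B_1|-|B|\le-\frac{|A|}4-\frac{|B|}8\le-\frac j8 ,
\]
which is~\eqref{eq:near}.

Since $v^2=o(n)$, the probability that $j$ given indices receive given degrees $m_i$ in $G$ is at most $2\prod_iv_{m_i}/n\le2\prod_it^{m_i}/(K^2m_i!)$. By~\eqref{eq:near}, the terms with $j\ge1$ and $p\le D_0$ contribute at most
\[
4\sum_{j\ge1}\frac1{j!}\Big(K^{-1/8}\rho\;\Xi\big(t^2\lambda^{-1/2}K^{-1/8},\,t,\,t\big)\Big)^j .
\]
The assumption $\Delta\ge\Delta_D$ gives $\sqrt\lambda\ge\sqrt{e/D}\,te^{-\bar v/D}\ge t/\sqrt D$. So the first argument of $\Xi$ is at most $t$, and the sum is $O(K^{-1/40})$ by~\eqref{eq:Xi}.

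\paragraph{Step 3: counting components for large overlaps.} Let $q$ be the number of shared vertices that are not isolated in $\Gamma$. Let $c$ be the number of components made of one edge of $G$, one edge of $G'$ and two junctions, and let $p':=p-2c$. With $\kappa_0:=R+2\log^2D+D/D_2$, we claim that
\begin{equation}\label{eq:far}
\mathcal E\le\kappa_0-q/3-p'/6 .
\end{equation}
Set aside the $j-q$ isolated vertices and these $c$ components. Also set aside the components that contain a leg, a loop of $G$ or $G'$, or more than $D_2$ vertices. By (G3), there are at most $\kappa_0$ of the latter.

Consider a remaining component, with $q_1$ shared vertices and $p_1$ junctions. We show that $2q_1+p_1\ge3$. If it has no vertex, it alternates edges of $G$ and $G'$, and $p_1\ge4$. Otherwise it contains a piece, say of $G$, with at least one edge and a nonempty vertex set $A$. Suppose that $2q_1+p_1\le2$. Then either the piece has no shared vertex and at most two free ends, or it has one shared vertex and no free end. In both cases at least $2|A|-1$ of its edges have both ends attached to $A$. By (G1), this forces $|A|=1$, and the piece contains a loop, which was excluded.

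It follows that $\kappa\le j-q+c+\kappa_0+(2q+p')/3$, which gives~\eqref{eq:far}.

\paragraph{Step 4: large overlaps, $p>D_0$.} We insert~\eqref{eq:far} and then drop the requirement that the templates be good. Fix $p$, and put $\alpha:=p/N\in(0,1]$.

First fix the degrees in both templates and the pairing, which determine $j$ and $q$, and average over the two perfect matchings. A union bound over the choice of the $c$ components gives
\[
\E[K^{-p'/6}]\le\sum_{c}\binom p{2c}(2c-1)!!\Big(\frac{(N-2c-1)!!}{(N-1)!!}\Big)^2K^{-(p-2c)/6}.
\]
Let $\psi(k):=(k/e)^{k/2}$, so that $1/2\le\psi(k+1)/\psi(k)\le\sqrt{k+1}$. Then $\psi(2c)\le2^{p'}\psi(p)$, $\psi(N-2c)^2\le D^{p'}\psi(N-p)^2$ and $\binom p{2c}\le D^{p'}$. As $2D^2K^{-1/6}\le1/2$, we obtain from~\eqref{eq:phi}
\begin{equation}\label{eq:edges}
\E[K^{-p'/6}]\le6\,\frac{\psi(p)\psi(N-p)^2}{\psi(N)^2}=6\Big(\frac eN\Big)^{p/2}\alpha^{p/2}(1-\alpha)^{N-p}.
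\end{equation}

Next we average over the degrees. Let $W:=\prod_m(\rho/m!)^{v_m}/v_m!$. Each admissible assignment of degrees $(m_i)$ has probability at most $2W^{-1}\prod_i(K^2m_i!)^{-1}$. By Stirling's formula and~\eqref{eq:profile},
\[
Wt^N\ge\prod_mv_m^{v_m}/v_m!\ge e^{\bar v-O(\log^2D)} .
\]
We extend the sum to all assignments of even degrees at least $4$ with total $N$. An index is then absent, or in $G$ only, or in $G'$ only, or shared and isolated in $\Gamma$, or shared and not isolated. So the mean of $\sum_{\mathbf P}K^{2j-q/3}$, over pairings with $p$ pairs, is at most
\[
4W^{-2}\,[z^py^{N-p}y'^{N-p}]\exp\Big(\rho\phi(z)+\rho\phi(y)+\rho\phi(y')+K^{-1/3}\rho\,\Xi(z,y,y')\Big).
\]
Evaluate the series at $z=t\alpha^{1/4}$ and $y=y'=t(1-\alpha)^{1/4}$. By~\eqref{eq:phi} and~\eqref{eq:Xi}, the exponent is at most $(2-\alpha)\bar v+1$. The last display is thus at most
\begin{equation}\label{eq:vertices}
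e^{O(\log^2D)}\,t^pe^{-\alpha\bar v}\alpha^{-p/4}(1-\alpha)^{-(N-p)/2}.
\end{equation}

Multiplying~\eqref{eq:edges} and~\eqref{eq:vertices}, we see that the pairings with $p$ pairs contribute at most
\[
K^{\kappa_0}e^{O(\log^2D)}\Big(\sqrt{\frac e{\lambda N}}\;te^{-\bar v/N}\Big)^p\le K^{\kappa_0}e^{O(\log^2D)}\Big(\sqrt{\frac DN}\;\frac{\Delta_D^2}{\Delta^2}\Big)^p .
\]
Since $N\sim D$, the last bracket is at most $(1+\eps/2)^{-1}$. By~\eqref{eq:M}, $\kappa_0\log K=o(D_0)$. The sum over $p>D_0$ is therefore $o(1)$. \qed

\appendix

\section{Technical proofs for the lower bound}

For a perfect matching $\sigma$ of $[2L]$, let $\delta_\sigma\in(\R^K)^{\otimes2L}$ be the tensor with $I_K$ on each pair. Let $g_\sigma$ be the multigraph obtained by joining the letters of $g$ according to $\sigma$. Differentiating an invariant series gives
\begin{equation}\label{eq:deriv}
\nabla_{\theta_{g_1}}\otimes\cdots\otimes\nabla_{\theta_{g_{2L}}}F\big|_{\theta=0}=\Big(\frac{\Delta^2}K\Big)^L\sum_\sigma F(g_\sigma)\,\delta_\sigma .
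\end{equation}
For $L\le K$, the entry $(1,1,2,2,\ldots,L,L)$ of this tensor identifies $F(g)$. We have $\langle\delta_\sigma,\delta_{\sigma'}\rangle=K^{c(\sigma,\sigma')}$, where $c(\sigma,\sigma')$ is the number of cycles of $\sigma\cup\sigma'$.

Let $\sigma_0$ pair $2a-1$ with $2a$ for each $a$. For a function $F$ on words, let $(\mathcal J_aF)(g)$ be the sum of $F$ over the words obtained from $g$ by one swap of level $a$. If $F$ depends only on the multigraph, then
\begin{equation}\label{eq:JM}
\sum_\sigma K^{c(\sigma,\sigma_0)}F(g_\sigma)=\big[(K+\mathcal J_L)\cdots(K+\mathcal J_1)F\big](g).
\end{equation}
This is the factorization of~\cite{ZJ10,Mat11}. To check it, consider the partner of position $2L$ in $\sigma$. Either it is $2L-1$, which closes a cycle, or it is some $h\le2L-2$, and we exchange positions $h$ and $2L-1$. In both cases, the same problem remains on the first $2L-2$ positions.

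\subsection{Proof of Lemma~\ref{lem:SW}}

We use Theorem~2.2 of~\cite{SW22}. It states that, if $Y=X+Z$ with $Z$ standard Gaussian and independent of $(x,X)$, then $\Corr^2_{\le D}\le\sum_{|\alpha|\le D}\kappa_\alpha^2/\alpha!$. Here $\kappa_\alpha=\partial^\alpha\Phi|_{\theta=0}$ is the joint cumulant of $x$ and of $\alpha_{ij}$ copies of each $X_{ij}$.

Terms of odd degree vanish. The terms of degree $2L$ add up to $1/(2L)!$ times the sum over $g$ of the squared norm of~\eqref{eq:deriv} with $F=\Phi$. By~\eqref{eq:JM} for a constant function, the Gram matrix of the $\delta_\sigma$ has row sums $K(K+2)\cdots(K+2L-2)\le(K+D)^L$, and this bounds its operator norm. It remains to note that $\sum_g\sum_\sigma\Phi(g_\sigma)^2/(2L)!=\|\Phi\|_L^2$. \qed

\subsection{Proof of Lemma~\ref{lem:polymer}}

Let $\mathcal M:=\E[e^{\langle\theta,X\rangle}]$ and $\mathcal M^*:=K\,\E[xe^{\langle\theta,X\rangle}]$. Set
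\[
\nu(g):=\Delta^{-2L}\,\E\prod_a\langle X_{g_{2a-1}},X_{g_{2a}}\rangle,\qquad\nu^*(g):=K\Delta^{-2L}\,\E\Big[x\prod_a\langle X_{g_{2a-1}},X_{g_{2a}}\rangle\Big].
\]
Both vanish unless $g$ is even. For even $g$, $\nu(g)=K^{\cc(g)-|V(g)|}$ and $\nu^*(g)=\nu(\bar g)$.

Contract~\eqref{eq:deriv} for $F=\mathcal M$ with $\delta_{\sigma_0}$. By~\eqref{eq:JM}, $\nu=(1+\mathcal J_L/K)\cdots(1+\mathcal J_1/K)\mathcal M$. Each $\mathcal J_a$ has norm less than $K$ for the supremum norm, so we can invert these factors by geometric series:
\[
\mathcal M(g)=\sum_\omega(-K)^{-|\omega|}\nu(\omega g),\qquad\text{and likewise}\qquad\mathcal M^*(g)=\sum_\omega(-K)^{-|\omega|}\nu^*(\omega g).
\]

Given a partition of the edges, the walks whose swaps stay within the parts correspond bijectively to tuples of walks on the subwords, since the levels dictate how to interleave them. Deleting a loop changes neither $\nu$ nor $\nu^*$. The series $\exp(\sum_iw_{ii}/2)$ has coefficient $1$ on words made of loops and $0$ on the others. We sort the walks by their set of untouched loops. By~\eqref{eq:prod}, multiplying $\mathcal M$ or $\mathcal M^*$ by $\exp(-\sum_iw_{ii}/2)$ amounts to keeping only the walks that touch every loop.

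Next we sort these walks by the classes of $(g,\omega)$, or of $(\bar g,\omega)$ for $\mathcal M^*$. As $\nu$ is multiplicative over vertex-disjoint unions, we obtain
\[
e^{-\sum_iw_{ii}/2}\mathcal M=\mathcal Z_{[n]},\qquad e^{-\sum_iw_{ii}/2}\mathcal M^*=\mathcal Z^*_{[n]},\qquad\text{where }\mathcal Z^*_V:=\sum_{\{1,2\}\subset B\subset V}\zeta^*_B\mathcal Z_{V\setminus B}.
\]
The formula for $K\Phi=\mathcal M^*/\mathcal M$ follows.

Setting $\theta_i=0$ outside $V$ gives $\mathcal Z_V=\E\prod_{i\in V}a(\theta_i)$ and $\mathcal Z^*_V=\E\big[a^*(\theta_1,\theta_2)\prod_{i\in V\setminus\{1,2\}}a(\theta_i)\big]$, where $a(\theta)=a^*(\theta,0)$ and
\[
a^*(\theta,\theta'):=e^{-\Delta^2(\|\theta\|^2+\|\theta'\|^2)/(2K)}\,\frac1K\sum_k\cosh\langle\theta,\mu_k\rangle\cosh\langle\theta',\mu_k\rangle .
\]
Since $\sum_k\mu_k\mu_k^T=\Delta^2I_K$, the series $a$ and $a^*$ have no quadratic term. The series that are even in a given group of variables and have no term of degree two in that group form a ring. Solving the defining relations recursively shows that $\zeta_B$ is a polynomial in the $\mathcal Z_V$ with $V\subset B$. So $\zeta_B$ has no term of degree two in any $\theta_i$. Similarly, $\zeta^*_B$ is a polynomial in the $\mathcal Z^*_V$ and in the $\mathcal Z_V$ with $1,2\notin V$. So it has no term of degree two in $(\theta_1,\theta_2)$, nor in any $\theta_i$ with $i\ge3$. \qed

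\subsection{Proof of Lemma~\ref{lem:cc}}

The multigraph of $g$ is given by a uniform perfect matching of its half-edges. Explore it one component at a time. At each step, reveal the partner of an \emph{active} half-edge, that is, an unmatched half-edge at a visited vertex. A component is closed when no active half-edge is left.

After a new vertex is visited, at least four half-edges are active. So a component can only be closed by two consecutive steps that match four active half-edges among themselves. If $k$ edges remain to be revealed afterwards, these two steps have conditional probability at most $3/((2k+3)(2k+1))\le(k+1)^{-2}$. Different closures use disjoint pairs of steps. Expanding $(1+\beta)^{\cc(g)}$ over sets of closing times, we get
\[
\E[\beta^{\cc(g)}]\le\prod_{k\ge1}\Big(1+\frac\beta{k^2}\Big)=\frac{\sinh(\pi\sqrt\beta)}{\pi\sqrt\beta}\le e^{\pi\sqrt\beta}.
\]
\qed

\section{Technical proof for the upper bound: Lemma~\ref{lem:good}}

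These are first moment computations of a classical type~\cite{Bol88}. The expected number of loops is at most $m_*$, so (G3) follows from Markov's inequality. The expected number of edges between legs is $O(R^2/D)=o(1)$.

Suppose that there is no edge between legs and that (G1) fails for a set $A$ of size $s\ge1$. Then $k=\lfloor5s/4\rfloor+1$ half-edges of $A$, on distinct edges, are matched into $A$ or to a leg. By a union bound, this happens for some $A$ of size $s$ with probability at most
\[
\binom vs\binom{\lfloor sm_*\rfloor}k\Big(\frac{2(sm_*+R)}D\Big)^k
\le\Big(\frac{eD}s\Big)^s\Big(\frac{2em_*(sm_*+R)}D\Big)^{5s/4}
\le\Big[O\Big(\frac{m_*^{10}(D_2\vee R^5)}D\Big)\Big]^{s/4}.
\]
The last bracket is $o(1)$ by~\eqref{eq:M}, and so is the sum over $s\ge1$.

For (G2), put $2L=N+R$. By passing to the complement, it is enough to consider sets $A$ of volume $2a\in[D_1,N/2]$. If $A$ violates (G2), then removing some $2b\le D_0+R\le2D_0$ of its half-edges leaves a set that is matched within itself. For a given set of $2(a-b)$ half-edges, this has probability
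\[
\binom L{a-b}\Big/\binom{2L}{2a-2b}\le\binom L{a-b}^{-1}\le L^b\binom La^{-1}.
\]
A set of volume $2a$ has $s\le a/2$ vertices, and $\binom vs^2\le\binom L{2s}\le\binom La$ because $2v\le L$ and $a\le L/2$. As $\binom La\ge2^a$, the probability that (G2) fails is at most $D^{O(D_0)}2^{-D_1/4}=o(1)$.

Finally, a disconnected good template would have a component $A$ of volume at most $N/2$, hence less than $D_1$ by (G2). At least $2|A|$ edges would have both ends in $A$ or among the legs, contradicting (G1). \qed

\end{document}
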